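# A Nullstellensatz for monodromy: orbifold theory in arbitrary braided tensor categories

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $A$ be a simple commutative algebra in a braided tensor category $\mathcal C$, with $\mathcal C_A$ rigid, and let $S$ be the largest transparent subobject of $A$. We prove that the ideals of $A\otimes_S A$ correspond bijectively to the subcategories of $\mathcal C_A$ closed under sums, subquotients and tensoring with local modules. The category $\mathcal C$ need not be finite, semisimple, pivotal or nondegenerate, and the characteristic is arbitrary. It follows that an automorphism of $A$ has a nonzero twisted module exactly when it fixes $S$, and that these automorphisms grade the maximal group extension of the local modules. This extends the orbifold theorems of Dong, Ng, Ren and Xu, proved for modular fusion categories. We also extend their finiteness theorem to automorphism group schemes in arbitrary tensor categories.

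## 1. Results

The field $k$ is algebraically closed, of any characteristic. A *tensor category* is a $k$-linear abelian rigid monoidal category with objects of finite length, finite-dimensional Hom spaces and $\operatorname{End}(\mathbf 1)=k$ [EGNO]. It may have infinitely many simple objects and no nonzero projectives. *Tensor subcategories* are full, contain $\mathbf 1$, and are closed under finite sums, subquotients, tensor products and duals.

Let $(A,m,u)$ be a commutative algebra in a braided tensor category $(\mathcal C,c)$. A right module $(M,\mu)\in\mathcal C_A$ has two left actions,
$$\lambda^+=\mu\, c_{M,A}^{-1},\qquad \lambda^-=\mu\, c_{A,M}.$$
They give bimodules $M^+$ and $M^-$. The tensor product $\otimes_A$ on $\mathcal C_A$ is formed using $\lambda^+$.

For an algebra automorphism $g$, the module $M$ is *$g$-twisted* if $\mu\, c_{A,M}c_{M,A}=\mu(1\otimes g)$, that is, if $\lambda^-=\lambda^+(g\otimes 1)$. These modules form $\mathcal C_A(g)$, and $\mathcal C_A^0=\mathcal C_A(1)$ is the category of *local* modules. For a subalgebra $B$, we call $M$ *$B$-local* if $\lambda^+$ and $\lambda^-$ agree on $B\otimes M$.

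An object is *transparent* if its double braiding with every object is the identity. We write $S$ for the largest transparent subobject of $A$.

### Previously known results

Dong, Ng, Ren and Xu [DNRX] prove two main theorems over $\mathbb C$.

* **Finiteness.** Let $\mathcal C$ be a finite ribbon category and $A$ a simple commutative algebra of nonzero dimension having $\mathbf 1$ as a direct summand. Then the automorphisms of $A$ are linearly independent, so $|\operatorname{Aut}(A)|\le\dim\operatorname{End}_{\mathcal C}(A)$.
* **Orbifolds.** Let $\mathcal C$ be a modular fusion category and $A$ condensable. Then $\operatorname{End}_{\mathcal C}(A)$ has a canonical basis indexed by the indecomposable $\mathcal C_A^0$-summands of $\mathcal C_A$. The invertible summands are the categories $\mathcal C_A(g)$. Their sum is the maximal group extension of $\mathcal C_A^0$ in $\mathcal C_A$, and its group is $\operatorname{Aut}(A)$.

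Finiteness for étale algebras is also in Bischoff–Davydov [BD]. A result related to the second theorem, for nondegenerate braided fusion categories, is [CN, Theorem 2.16]. The decomposition of modules into twisted sectors when $A^G=\mathbf 1$ goes back to Kirillov [Ki] and, without semisimplicity, to McRae [Mc].

The strongest structural result I know beyond fusion categories is due to Shimizu and Yadav [SY2, SY3]. For $\mathcal C$ *finite* and $A$ simple, the subalgebras between $S$ and $A$ correspond to the tensor subcategories between $\mathcal C_A^0$ and $\mathcal C_A$. This extends [DMNO, Theorem 4.10]. It rests on Frobenius–Perron dimensions of finite categories, and it concerns only tensor subcategories.

### New results

**Theorem A (finiteness).** *Let $A$ be an algebra in any tensor category $\mathcal C$, simple as a left $A$-module. Its automorphism group scheme $\mathbf G$ is finite, and the action map $\mathcal O(\mathbf G)^*\to\operatorname{End}_{\mathcal C}(A)$ is injective. In particular, the automorphisms of $A$ are linearly independent and*
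$$|\operatorname{Aut}(A)|\le\dim\mathcal O(\mathbf G)\le\dim\operatorname{End}_{\mathcal C}(A).$$

In the remaining theorems $\mathcal C$ is any braided tensor category, and we assume:

> **(H)** $A$ is a simple commutative algebra in $\mathcal C$, and $\mathcal C_A$ is rigid.

If $\mathcal C$ is finite, rigidity follows from simplicity by [CSZ, Theorem 7.1] and [SY1, Theorem 5.5]. In any $\mathcal C$, (H) holds for connected separable commutative algebras, since their modules are summands of free modules. If the braiding is nondegenerate and (H) holds, then $S=\mathbf 1$.

An *ideal* of $A\otimes A$ means a sub-bimodule for the outer actions. These are exactly the two-sided ideals of the braided tensor product algebra (see §7). For a subalgebra $B$ put $I_B=\ker(A\otimes A\to A\otimes_BA)$. For ideals $I,J$, let $I\wedge J$ be the kernel of
$$A\otimes A\to \frac{A\otimes A}{I}\otimes_A\frac{A\otimes A}{J},\qquad a\otimes b\mapsto(a\otimes1)\otimes(1\otimes b).$$

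The two left actions on $M$ combine into
$$\tau_M=\lambda^+(1\otimes\lambda^-):A\otimes A\otimes M\to M.$$
Let $\operatorname{Ann}M$ be the largest subobject $I\subseteq A\otimes A$ such that $\tau_M$ vanishes on $I\otimes M$. It is an ideal. Put
$$\operatorname{Ann}\mathcal X=\bigcap_{M\in\mathcal X}\operatorname{Ann}M,\qquad \mathcal V(I)=\{M: I\subseteq\operatorname{Ann}M\}.$$
Call a full subcategory of $\mathcal C_A$ *stable* if it is closed under finite sums, subquotients and $-\otimes_AL$ for all local $L$. *Minimal* means minimal among nonzero stable subcategories.

**Theorem B (Nullstellensatz).** *The maps $\operatorname{Ann}$ and $\mathcal V$ are mutually inverse, order-reversing bijections*
$$\{\text{stable subcategories of }\mathcal C_A\}\longleftrightarrow\{\text{ideals of }A\otimes A\text{ containing }I_S\}.$$
*Every such ideal is the annihilator of a single module, and $\operatorname{Ann}(M\otimes_AN)=\operatorname{Ann}M\wedge\operatorname{Ann}N$.*

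Let $\Gamma$ be the group of automorphisms of $A$ that restrict to the identity on $S$. Write $\operatorname{End}_B(A)\subseteq\operatorname{End}_{\mathcal C}(A)$ for the left $B$-linear endomorphisms, and $M^\vee$ for the left dual in $\mathcal C_A$.

**Theorem C (orbifolds).**

1. *$\mathcal C_A(g)\ne0$ if and only if $g\in\Gamma$. In that case $\mathcal C_A(g)$ is a minimal stable subcategory.*
2. *A nonzero module $M$ is $g$-twisted for some $g$ if and only if $M\otimes_AM^\vee$ is local.*
3. *For $G\le\Gamma$, the sum $\bigoplus_{g\in G}\mathcal C_A(g)$ is a faithfully $G$-graded tensor subcategory. It consists exactly of the $A^G$-local modules, and $\operatorname{End}_{A^G}(A)=kG$.*
4. *Every faithfully group-graded tensor subcategory of $\mathcal C_A$ with trivial component $\mathcal C_A^0$ is of this form. Thus there is a largest one, and its group is $\Gamma$.*

**Theorem D (components and canonical basis).** *There are finitely many minimal stable subcategories $\mathcal D_1,\dots,\mathcal D_r$.*

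1. *If $\mathcal C$ is finite, every simple module lies in exactly one $\mathcal D_i$.*
2. *If $A$ is separable and $\mathcal C$ is arbitrary, then $\mathcal C_A=\bigoplus_i\mathcal D_i$ is the decomposition into indecomposable $\mathcal C_A^0$-module categories. Each space*
$$H_i=\{f\in\operatorname{End}_{\mathcal C}(A): m(1\otimes f)\text{ vanishes on }\operatorname{Ann}\mathcal D_i\}$$
*is one-dimensional, and $\operatorname{End}_S(A)=\bigoplus_iH_i$. If $\mathcal D_i=\mathcal C_A(g)$, then $H_i=kg$.*

Call a subalgebra $B$ *saturated* if it is the equalizer of the two natural maps $A\rightrightarrows A\otimes_BA$.

**Theorem E (Galois correspondence).** *Taking $B$-local modules is an order-reversing bijection from the saturated subalgebras $B\supseteq S$ to the tensor subcategories of $\mathcal C_A$ containing $\mathcal C_A^0$.*

Theorem B is the main result. To my knowledge it is new already for nonsemisimple finite $\mathcal C$. Theorems C and D extend the orbifold theorem of [DNRX]. We obtain the basis only up to scalars, since its normalization in [DNRX] uses a spherical structure. Theorem E is new only for non-finite $\mathcal C$, the finite case being [SY3]. None of the proofs uses the results of [DNRX], [SY2] or [SY3].

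Several ideas are classical. The isomorphism in Lemma 1 is the relative braiding of $\alpha$-induction [BE]. Proposition 3 adapts Sweedler's coring form of the Jacobson–Bourbaki theorem [Sw] and the use of integrals by Kreimer and Takeuchi [KT]. Theorem B is modelled on the correspondence between ideals of a finite-dimensional algebra and topologizing subcategories of its modules (see [Ro]).

We sometimes use element notation. Such formulas never permute variables, so they abbreviate identities between morphisms.

## 2. Proof of Theorem A

The unital algebra endomorphisms of $A$ form a closed subscheme $\operatorname{Spec}H$ of the affine space $\operatorname{End}_{\mathcal C}(A)$. The group scheme $\mathbf G$ is its open subscheme of invertible elements. Write the universal endomorphism as $\sum_{i=1}^nf_i\otimes w_i$, with the $f_i\in\operatorname{End}_{\mathcal C}(A)$ linearly independent and the $w_i\in H$ linearly independent. The span $W$ of the $w_i$ generates $H$, and
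$$\sum_i f_iu\otimes w_i=u\otimes1,\qquad \sum_l f_lm\otimes w_l=\sum_{i,j}m(f_i\otimes f_j)\otimes w_iw_j.\tag{1}$$

We follow Dedekind's argument. The left module map $A\otimes A\to A^{\oplus n}$, $a\otimes b\mapsto(af_i(b))_i$, is onto. Otherwise, as $A$ is simple with endomorphism ring $k$, some nontrivial combination $\sum\gamma_i\,m(1\otimes f_i)$ would vanish. This would give $\sum\gamma_if_i=0$.

Applying this twice, the map $A^{\otimes3}\to A^{\oplus n^2}$, $a\otimes b\otimes b'\mapsto(af_i(b)f_j(b'))_{i,j}$, is onto. So the morphisms $m(f_i\otimes f_j)$ are linearly independent. By (1), every functional on $H$ that vanishes on $W$ also vanishes on $1$ and on all $w_iw_j$. Thus $W$ is a subalgebra, and $H=W$. The map $H^*\to\operatorname{End}_{\mathcal C}(A)$, $\phi\mapsto\sum\phi(w_i)f_i$, is therefore injective.

Finally, a unital algebra endomorphism of $A$ has zero kernel, so it is invertible because $A$ has finite length. Hence $\mathbf G$ contains every point of the finite scheme $\operatorname{Spec}H$, and so equals it. ∎

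## 3. Bimodules and annihilators

From now on assume (H). Since $A$ is commutative, it is simple as a left module and as a right module.

Let $\mathcal B$ be the category of $A$-bimodules in $\mathcal C$. We write $YZ$ for $Y\otimes_AZ$, and $\lambda,\mu$ for the left and right actions. The functors $M\mapsto M^\pm$ identify $\mathcal C_A$ with the full subcategories
$$\mathcal B^+=\{Y:\mu=\lambda\, c_{Y,A}\},\qquad\mathcal B^-=\{Y:\lambda=\mu\, c_{A,Y}\}.$$
Both are closed under sums, subquotients and $\otimes_A$ [Pa]. Their intersection is $\mathcal C_A^0$, and $\mathcal C_A\cong\mathcal B^+$ monoidally. For $Y\in\mathcal B$, let $Y^\pm\in\mathcal B^\pm$ be the bimodule with the same underlying right module.

**Lemma 1.** *$\mathcal B$ is a tensor category and $\mathcal B^\pm$ are tensor subcategories. For $Y\in\mathcal B^+$ and $Z\in\mathcal B^-$, the braiding $c_{Y,Z}$ induces a bimodule isomorphism $\sigma:YZ\to ZY$.*

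*Proof.* For $Y\in\mathcal B$, the functor $-\otimes_AY$ has as right adjoint the internal Hom of right modules, $[Y,Z]\subseteq Z\otimes Y^*$. So $Y$ has a left dual, namely $[Y,A]$, exactly when the canonical maps
$$Z\otimes_A[Y,A]\to[Y,Z]\tag{2}$$
are all invertible. As morphisms of $\mathcal C$, these depend only on the right module structure of $Y$. Since $Y^+$ has a left dual by (H), so does $Y$. Every left module also extends to an object of $\mathcal B^+$, so the mirror argument gives right duals. The unit $A$ is simple, so $\mathcal B$ is a tensor category.

The subcategory $\mathcal B^+$ is closed under duals by (H). An object of $\mathcal B^-$ is a quotient of some $(X\otimes A)^-$, and $X\mapsto(X\otimes A)^-$ is monoidal. Its duals therefore embed in objects of this form, and so lie in $\mathcal B^-$.

Now let $Y\in\mathcal B^+$ and $Z\in\mathcal B^-$. By the braid relation,
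$$h:=(1\otimes c_{Y,A})c_{Y\otimes A,Z}=(c_{A,Z}\otimes1)c_{Y,A\otimes Z}.$$
Naturality gives $c_{Y,Z}(\mu_Y\otimes1)=(1\otimes\lambda_Y)h$ and $c_{Y,Z}(1\otimes\lambda_Z)=(\mu_Z\otimes1)h$. So $c_{Y,Z}$ induces an isomorphism $\sigma$ of coequalizers. If $p:Z\otimes Y\to ZY$ is the projection, then
$$p\,c_{Y,Z}(\lambda_Y\otimes1)=p(\mu_Zc_{A,Z}\otimes1)(1\otimes c_{Y,Z})=p(\lambda_Z\otimes1)(1\otimes c_{Y,Z}),$$
$$p\,c_{Y,Z}(1\otimes\mu_Z)=p(1\otimes\lambda_Yc_{Y,A})(c_{Y,Z}\otimes1)=p(1\otimes\mu_Y)(c_{Y,Z}\otimes1).$$
Thus $\sigma$ is a bimodule map. ∎

In particular $\otimes_A$ is exact in each variable. This also holds for one-sided modules, since they extend functorially to bimodules. We write $Y^\vee$ and ${}^\vee Y$ for the duals, with evaluations $Y^\vee Y\to A$ and $Y\,{}^\vee Y\to A$. If $Y\neq0$, the evaluations are epic and the coevaluations are monic.

For $Y,Z\in\mathcal B$ we have
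$$\operatorname{Hom}_{\mathcal B}(A\otimes A,ZY^\vee)\cong\operatorname{Hom}_{\mathcal B}(A\otimes Y,Z)\cong\operatorname{Hom}_{\mathcal C_A}(Y,Z).\tag{3}$$
Let $\kappa_f:A\otimes A\to ZY^\vee$ correspond to the right module map $f$. Then $\kappa_f$ kills an ideal $I$ exactly when $a\otimes b\otimes y\mapsto af(by)$ vanishes on $I\otimes Y$.

Taking $f=\mathrm{id}:M^-\to M^+$ gives $\ker\kappa_f=\operatorname{Ann}M$. Hence
$$Q_M:=(A\otimes A)/\operatorname{Ann}M\ \subseteq\ M^+(M^-)^\vee.\tag{4}$$
Let $q_M:\mathbf 1\to Q_M$ be the image of $1\otimes1$. The map $\tau_M$ induces a bimodule epimorphism
$$Q_MM^-\to M^+,\qquad q_M\otimes x\mapsto x.\tag{5}$$

We have $\operatorname{Ann}(M\oplus N)=\operatorname{Ann}M\cap\operatorname{Ann}N$, and $A\otimes A$ has finite length. So if $\mathcal X$ is closed under finite sums, then $\operatorname{Ann}\mathcal X=\operatorname{Ann}M$ for some $M\in\mathcal X$. Also, $I_B$ is generated by the image of $b\mapsto b\otimes1-1\otimes b$ on $B$, so $\mathcal V(I_B)$ is the category of $B$-local modules.

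**Lemma 2.** *Let $M,N,P\in\mathcal C_A$.*

(a) *If $f:P^-\to M^+$ is a right module map, then $\ker\kappa_f=\operatorname{Ann}(\operatorname{im}f)$.*

(b) *If $Y$ is a subquotient of $M^+P^-$, then every bimodule map $A\otimes A\to Y$ kills $\operatorname{Ann}M$.*

(c) $\operatorname{Ann}(M\otimes_AN)=\operatorname{Ann}M\wedge\operatorname{Ann}N$.

*Proof.* (a) Right module maps commute with $\lambda^-$. So the map $a\otimes b\otimes y\mapsto af(by)$ equals $\tau_M(1\otimes1\otimes f)$.

(b) For any bimodule $Y$ put $\tau_Y=\lambda(1\otimes\mu\, c_{A,Y}):A\otimes A\otimes Y\to Y$. This is natural in $Y$. Let $Z=M^+P^-$. By Lemma 1, $Z(Z^-)^\vee\cong M^+(P_1^-)^\vee$ for some module $P_1$. By (3) and (a), every bimodule map from $A\otimes A$ to this object kills $\operatorname{Ann}M$.

Applied to $\kappa_f$ for $f=\mathrm{id}:Z^-\to Z$, this shows that $\tau_Z$ vanishes on $\operatorname{Ann}M\otimes Z$. By naturality, $\tau_Y$ vanishes on $\operatorname{Ann}M\otimes Y$ for every subquotient $Y$ of $Z$. A bimodule map $A\otimes A\to Y$ has the form $a\otimes b\mapsto ayb$ with $y:\mathbf 1\to Y$, and this map equals $\tau_Y(1\otimes1\otimes y)$.

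(c) By (4) and Lemma 1, $Q_MQ_N$ embeds in $M^+N^+P_2^-$ for some module $P_2$. So (b) gives the inclusion $\subseteq$. For the converse, use (5) and $\sigma$ to form the bimodule map
$$Q_MQ_NN^-M^-\to Q_MN^+M^-\xrightarrow{1\otimes\sigma}Q_MM^-N^+\to M^+N^+.$$
It sends $aq_M\otimes q_Nb\otimes y$ to $af(by)$, where $f:N^-M^-\to M^+N^+$ is $\sigma$ regarded as an isomorphism of right modules. Therefore $\kappa_f$ kills $\operatorname{Ann}M\wedge\operatorname{Ann}N$. By (a), $\ker\kappa_f=\operatorname{Ann}(M\otimes_AN)$. ∎

## 4. Descent

The next proposition replaces the dimension counts available in finite categories. Fix a tensor subcategory $\mathcal T\subseteq\mathcal C_A$. Call a bimodule a *product* if it is isomorphic to $M^+P^-$ with $M\in\mathcal T$ and $P\in\mathcal C_A$.

By Lemma 1, products are closed under $\otimes_A$ and duals. A sum of two products is a summand of a product. So the subquotients of products form a tensor subcategory $\mathcal E\subseteq\mathcal B$, and $\mathcal E$ contains $\mathcal B^-$.

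Put $I=\operatorname{Ann}\mathcal T$ and $Q=(A\otimes A)/I$, with generator $q$. Let $B\subseteq A$ be the equalizer of $a\mapsto aq$ and $a\mapsto qa$. It is a subalgebra, and it is the largest subobject of $A$ on which $\lambda^+=\lambda^-$ for all modules in $\mathcal T$.

**Proposition 3.** (a) $I=I_B$.

(b) *Every object of $\mathcal E$ is a quotient of a product, and also a subobject of a product.*

*Proof.* Choose $M\in\mathcal T$ with $I=\operatorname{Ann}M$. By (4), $Q$ is a subobject of a product. In particular $Q\in\mathcal E$.

*Step 1: a universal property.* By Lemma 2(b), every bimodule map from $A\otimes A$ to an object of $\mathcal E$ factors through $Q$. So for $Y,Z\in\mathcal E$, formula (3) gives a bijection
$$\operatorname{Hom}_{\mathcal B}(QY,Z)\cong\operatorname{Hom}_{\mathcal C_A}(Y,Z),\qquad\phi\mapsto\phi(q\otimes-).\tag{6}$$
Hence a *right module* map $f:Y\to Y'$ between objects of $\mathcal E$ induces a unique bimodule map $\tilde f:QY\to QY'$ with $q\otimes y\mapsto q\otimes f(y)$. This is functorial, and $\tilde f=1\otimes f$ when $f$ is a bimodule map.

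In particular $QY\cong QY^-$, naturally for right module maps. The functor $N\mapsto QN^-$ is exact on $\mathcal C_A$. So $f\mapsto\tilde f$ takes exact sequences of right modules to exact sequences.

*Step 2: a coring and its dual.* By Step 1 there are bimodule maps
$$\Delta:Q\to QQ,\quad q\mapsto q\otimes q,\qquad\qquad\varepsilon:Q\to A,\quad q\mapsto1.$$
They make $Q$ a coalgebra in $\mathcal E$, as one checks on $q$. Let $E=Q^\vee$, with evaluation $\langle-,-\rangle:EQ\to A$. As the left dual of the regular right comodule, $E$ is a left $Q$-comodule. Its coaction $\delta:E\to QE$ is characterized by
$$(1\otimes\mathrm{ev})(\delta\otimes1)=(\mathrm{ev}\otimes1)(1\otimes\Delta):EQ\to Q.\tag{7}$$

Let $\eta:E\to QE$ be the right module map $e\mapsto q\otimes e$. Let $T=\ker(\delta-\eta)$, a right submodule of $E$. We have $\tilde\delta=1\otimes\delta$ and $\tilde\eta=\Delta\otimes1$. By Step 1, the sequence
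$$0\to QT^-\to QE\xrightarrow{\,1\otimes\delta-\Delta\otimes1\,}QQE$$
is exact. For any comodule $E$, the kernel of the last map is $\delta(E)$, and $\varepsilon\otimes1$ maps it isomorphically onto $E$. We obtain a bimodule isomorphism
$$QT^-\cong E,\qquad q\otimes t\mapsto t.\tag{8}$$
Since $\varepsilon$ is onto, $E\neq0$, so $T\ne0$. Moreover $QT^-$ is a quotient of $(A\otimes A)T^-=A\otimes T$. Hence the left action $A\otimes T\to E$ is epic.

*Step 3: proof of (a).* Clearly $I_B\subseteq I$. Evaluate (7) on $t\otimes xq$, with $t$ in $T$ and $x$ in $A$. This gives $q\langle t,xq\rangle=\langle t,xq\rangle q$. So the map $t\otimes x\mapsto\langle t,xq\rangle$ factors through $B$. Consider
$$\Theta:E\otimes A\otimes A\to A\otimes_BA,\qquad e\otimes x\otimes y\mapsto\langle e,xq\rangle\otimes y.$$
After composing with the epimorphism $A\otimes T\to E$ we get
$$\Theta(at\otimes x\otimes y)=a\langle t,xq\rangle\otimes y=a\otimes\langle t,xq\rangle y=a\otimes\langle t,xqy\rangle.$$
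The last expression factors through $A\otimes T\otimes Q$. So $\Theta$ vanishes on $E\otimes I$.

Let $e_0:\mathbf 1\to E$ correspond to $\varepsilon$, so that $\langle e_0,xq\rangle=x$. Then $\Theta(e_0\otimes-)$ is the projection $A\otimes A\to A\otimes_BA$. Hence $I\subseteq I_B$.

*Step 4: proof of (b).* Since $Q$ embeds in a product, $E$ is a quotient of a product. Since $T\neq0$, the bimodule $Q$ is a quotient of $QT^-\,{}^\vee(T^-)$, which is $E\,{}^\vee(T^-)$ by (8). Any $Y\in\mathcal E$ is a quotient of $QY^-$ by (6). Hence $Y$ is a quotient of a product. Taking duals gives the other assertion. ∎

**Corollary 4.** *$S$ is a subalgebra and $\operatorname{Ann}\mathcal C_A=I_S$.*

*Proof.* Take $\mathcal T=\mathcal C_A$. It suffices to show $B=S$. Transparency of $S$ gives $S\subseteq B$. Conversely, take a free module $X\otimes A$ and restrict the equality $\lambda^+=\lambda^-$ to $B\otimes X\otimes\mathbf 1$. This gives $c_{X,B}^{-1}=c_{B,X}$, so $B$ is transparent. ∎

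## 5. Proof of Theorem B

The product formula is Lemma 2(c). By naturality of $\tau$, the category $\mathcal V(I)$ is closed under sums and subquotients. If $L\neq0$ is local, then $Q_L=A$ with $q_L=1$, so $\operatorname{Ann}(M\otimes_AL)=\operatorname{Ann}M$. Thus $\mathcal V(I)$ is stable. All annihilators contain $I_S$ by Corollary 4. We now apply Proposition 3 with $\mathcal T=\mathcal C_A$.

**Every ideal $I\supseteq I_S$ is an annihilator.** The bimodule $(A\otimes A)/I$ is a quotient of $Q$, so it lies in $\mathcal E$. By Proposition 3(b) it embeds in some $M^+(P^-)^\vee$. By (3), $I=\ker\kappa_f$ for a module map $f:P\to M$. Lemma 2(a) gives $I=\operatorname{Ann}(\operatorname{im}f)$. In particular $\operatorname{Ann}\mathcal V(I)=I$.

**Every stable $\mathcal X$ equals $\mathcal V(\operatorname{Ann}\mathcal X)$.** Choose $M\in\mathcal X$ with $\operatorname{Ann}M=\operatorname{Ann}\mathcal X$. Suppose $\operatorname{Ann}M\subseteq\operatorname{Ann}N$. We must show that $N\in\mathcal X$.

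By (5), $N^+$ is a quotient of $Y=Q_MN^-$. By (4), $Y$ embeds in a product $M^+P^-$. By Proposition 3(b), $Y$ is therefore the image of a bimodule map
$$\phi:W^+R^-\to M^+P^-$$
for some modules $W,R$.

The mate $(M^+)^\vee W^+\to P^-(R^-)^\vee$ of $\phi$ goes from an object of $\mathcal B^+$ to an object of $\mathcal B^-$. So its image $L$ is local. Taking mates again gives
$$\phi=(1\otimes t)(s\otimes1),\qquad s:W^+\to M^+L,\quad t:LR^-\to P^-.$$
Let $U\subseteq M\otimes_AL$ be the image of $s$. Then $U\in\mathcal X$, and $Y$ is a quotient of $U^+R^-$. So there is an epimorphism $\psi:U^+R^-\to N^+$.

The mate $R^-\to{}^\vee(U^+)N^+$ of $\psi$ goes from $\mathcal B^-$ to $\mathcal B^+$, so its image $L'$ is also local. Thus $\psi$ factors through $U^+L'$. Hence $N$ is a quotient of $U\otimes_AL'$, which lies in $\mathcal X$. ∎

We record two consequences.

**(F1)** Minimal stable subcategories correspond to maximal ideals $\mathfrak m\supseteq I_S$. Such an $\mathfrak m$ is an annihilator. So by (4) and Lemma 2(b), every bimodule map $A\otimes A\to(A\otimes A)/\mathfrak m$ kills $\mathfrak m$. Hence
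$$\operatorname{Hom}_{\mathcal B}\big(A\otimes A,(A\otimes A)/\mathfrak m\big)=k,$$
and distinct $\mathfrak m$ give non-isomorphic simple quotients. As $A\otimes A$ has finite length, there are finitely many $\mathfrak m$.

**(F2)** Distinct minimal stable subcategories $\mathcal D_i$ intersect in zero, so their objects have no composition factor in common. A subquotient of $\bigoplus M_i$, with $M_i\in\mathcal D_i$, is therefore a direct sum of subquotients of the $M_i$. So any sum of distinct $\mathcal D_i$ is direct and stable.

## 6. Proofs of Theorems C and E

For an automorphism $g$, let $A_g$ be $A$ with its right action twisted by $g$. This is a simple bimodule. So the kernel $I_g$ of $m(1\otimes g):A\otimes A\to A_g$ is a maximal ideal. It contains the image of $b\mapsto1\otimes b-g(b)\otimes1$, and hence determines $g$.

If $I_g\subseteq\operatorname{Ann}M$, it follows that $M$ is $g$-twisted. Conversely, if $M$ is $g$-twisted, then $\tau_M=\lambda^+(m(1\otimes g)\otimes1)$. Therefore
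$$\mathcal C_A(g)=\mathcal V(I_g).$$
The isomorphism $A_gA_h\to A_{gh}$, $a\otimes b\mapsto ag(b)$, shows that $I_g\wedge I_h=I_{gh}$. By Lemma 2(c),
$$\mathcal C_A(g)\otimes_A\mathcal C_A(h)\subseteq\mathcal C_A(gh).\tag{9}$$

**Proof of C(1).** The map $m(1\otimes g)$ sends $s\otimes1-1\otimes s$ to $s-g(s)$. So $I_S\subseteq I_g$ if and only if $g\in\Gamma$. In that case $\mathcal V(I_g)$ is nonzero and minimal by Theorem B. Otherwise $I_S+I_g=A\otimes A$. This ideal annihilates every $g$-twisted module, so all such modules are zero.

**Proof of C(2).** Let $0\ne M\in\mathcal C_A(g)$. By (1) there is a nonzero $N\in\mathcal C_A(g^{-1})$. By (9), both $M\otimes_AN$ and $N\otimes_AM$ are local. The coevaluations of $N$ give embeddings
$$M^\vee\subseteq N\otimes_A(M\otimes_AN)^\vee,\qquad{}^\vee M\subseteq{}^\vee(N\otimes_AM)\otimes_AN.$$
So both duals of $M$ are $g^{-1}$-twisted, and $M\otimes_AM^\vee$ is local.

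For the converse we prove a stronger statement.

$(*)$ *If $M,N\neq0$ and $M\otimes_AN$ is local, then $M$ is twisted.*

By Lemma 2(c), $aq_M\otimes q_N=q_M\otimes q_Na$ in $Q_MQ_N$. Let $X$ be the right module $Q_M/q_MA$. Then $a\mapsto aq_M\otimes q_N$ becomes zero in $X\otimes_AQ_N$.

The map $A\to Q_N$, $a\mapsto aq_N$, is monic because $A$ is a simple left module. By exactness, $X\to X\otimes_AQ_N$, $x\mapsto x\otimes q_N$, is monic too. Hence $Aq_M\subseteq q_MA$.

Since $q_MA\cong A$ as a right module, there is a unique $\varphi:A\to A$ with $aq_M=q_M\varphi(a)$. It is a unital algebra endomorphism, hence an automorphism by §2. With $g=\varphi^{-1}$ we get $q_Mb=g(b)q_M$, which says that $M$ is $g$-twisted.

**Proof of C(3).** By (F2), (9), part (1) and the statement on duals just proved, $\mathcal T=\bigoplus_{g\in G}\mathcal C_A(g)$ is a faithfully $G$-graded tensor subcategory. Its annihilator is $\bigcap_{g\in G}I_g$. By (F1), the corresponding quotient is $Q=\bigoplus_{g\in G}A_g$, with $q=(1)_{g\in G}$.

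The equalizer of $a\mapsto aq$ and $a\mapsto qa$ is $A^G$. So Proposition 3(a) and Theorem B give
$$A\otimes_{A^G}A\cong\bigoplus_{g\in G}A_g,\qquad\mathcal T=\mathcal V(I_{A^G}).$$
For any subalgebra $B$, the assignment $f\mapsto m(1\otimes f)$ identifies $\operatorname{End}_B(A)$ with the left $A$-module maps $A\otimes_BA\to A$. Hence $G$ is a basis of $\operatorname{End}_{A^G}(A)$.

**Proof of C(4).** Let $\bigoplus_{\gamma\in K}\mathcal T_\gamma$ be a tensor subcategory faithfully graded by a group $K$, with $\mathcal T_1=\mathcal C_A^0$. Apply $(*)$ with $0\neq N\in\mathcal T_{\gamma^{-1}}$. It shows that each nonzero $M\in\mathcal T_\gamma$ is $g$-twisted for some $g$, which is unique by (F2). Applying this to direct sums shows that $g$ depends only on $\gamma$.

The component $\mathcal T_\gamma$ is stable and nonzero, so $\mathcal T_\gamma=\mathcal C_A(g)$ by minimality. Thus $\gamma\mapsto g$ is an injection $K\to\Gamma$. It is a homomorphism by (9). ∎

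**Proof of Theorem E.** A tensor subcategory $\mathcal T\supseteq\mathcal C_A^0$ is stable. By Theorem B and Proposition 3(a), $\mathcal T=\mathcal V(I_B)$ for a subalgebra $B\supseteq S$, which is saturated by construction. A saturated $B\supseteq S$ is recovered from $I_B=\operatorname{Ann}\mathcal V(I_B)$. It remains to show that each $\mathcal V(I_B)$ is a tensor subcategory.

If $B$ commutes with $q_M$ and $q_N$, it commutes with $q_M\otimes q_N$. So $\mathcal V(I_B)$ is closed under $\otimes_A$ by Lemma 2(c).

Let $M$ be $B$-local. The bimodules $(M^\pm)^\vee$ have the same underlying left module $N=[M,A]$. Their right actions are induced by $\lambda^\pm$, so they agree on $N\otimes B$. By Lemma 1 these right actions are $\lambda\, c_{N,A}$ and $\lambda\, c_{A,N}^{-1}$. Thus $\lambda\, c_{N,B}c_{B,N}=\lambda$ on $B\otimes N$. For an object of $\mathcal B^+$ this condition is equivalent to $B$-locality, so $M^\vee$ is $B$-local. Interchanging left and right gives the same for ${}^\vee M$. ∎

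## 7. Proof of Theorem D

Finiteness of $r$ is (F1).

**(1)** Let $M$ be simple. The subquotients of the modules $M\otimes_AL$, with $L$ local, form a stable subcategory. By Theorem B it contains some $\mathcal D_i$. Let $\Sigma$ be the set of simple objects of $\mathcal D_i$.

The real Grothendieck ring of the finite tensor category $\mathcal C_A$ contains an element $v$ with strictly positive coefficients such that $v[L]=\operatorname{FPdim}(L)v$ for all $L$ [EGNO, Proposition 3.3.6]. Write $v=v'+v''$, where $v'$ is the part supported on $\Sigma$. For local $L$, the element $v'[L]$ is supported on $\Sigma$. So $v'[L]\le\operatorname{FPdim}(L)v'$ coefficientwise. Both sides have the same Frobenius–Perron dimension, so they are equal.

Consequently $v''[L]$ has no component in $\Sigma$. If $M\notin\Sigma$, then no $M\otimes_AL$ has a composition factor in $\Sigma$, contrary to the choice of $\mathcal D_i$. So $M\in\mathcal D_i$. Uniqueness follows from (F2).

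**(2)** We first show that $A\otimes A$ is a semisimple bimodule. Give $R=A\otimes A$ the multiplication $(m\otimes m)(1\otimes c_{A,A}\otimes1)$. Left multiplication by $A\otimes\mathbf 1$ and right multiplication by $\mathbf 1\otimes A$ are the outer actions $\lambda$ and $\mu$. By commutativity of $A$, left multiplication by $\mathbf 1\otimes A$ is $\mu\, c_{A,R}$, and right multiplication by $A\otimes\mathbf 1$ is $\lambda\, c_{R,A}$. So the $A$-sub-bimodules of $R$ are exactly its two-sided ideals.

Let $s:A\to A\otimes A$ be a bimodule section of $m$. Then $(1\otimes c_{A,A}^{-1}\otimes1)(s\otimes s)$ is a bimodule section of the multiplication of $R$, so $R$ is separable. Every one-sided $R$-module is then a summand of a free one. By the criterion (2), the category of $R$-bimodules is rigid, so it is a multitensor category. The unit of a multitensor category is semisimple [EGNO, Theorem 4.3.8]. Thus every ideal of $R$ has a complement, as claimed.

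Put $\mathfrak m_i=\operatorname{Ann}\mathcal D_i$ and $Q_i=(A\otimes A)/\mathfrak m_i$. Semisimplicity and (F1) give
$$\bigcap_i\mathfrak m_i=I_S,\qquad A\otimes_SA\cong\bigoplus_iQ_i.$$
The stable subcategory $\bigoplus\mathcal D_i$ has annihilator $I_S$, so it equals $\mathcal C_A$ by Theorem B. Each $\mathcal D_i$ is indecomposable because it is minimal. Taking left module maps to $A$ gives $\operatorname{End}_S(A)=\bigoplus H_i$, where $H_i$ is the space of left module maps $Q_i\to A$.

By coinduction, $H_i\cong\operatorname{Hom}_{\mathcal B}(Q_i,A\otimes A^*)$, where $A^*$ carries the right action dual to the left regular action. The morphism $e=su:\mathbf 1\to A\otimes A$ is nonzero and satisfies $ae=ea$. So $(\mathrm{ev}\otimes1)(1\otimes e):A^*\to A$ is a nonzero map of right modules. Both modules are simple, so it is an isomorphism.

Therefore $\dim H_i$ is the multiplicity of $Q_i$ in the semisimple bimodule $A\otimes A$, and this is $1$ by (F1). If $\mathfrak m_i=I_g$, then $g\in H_i$ by definition. ∎

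## 8. Remarks

**The modular case.** In the setting of [DNRX] we have $S=\mathbf 1$. Their basis element attached to a simple $M\in\mathcal D_i$ is a nonzero multiple of
$$\rho(M)=\widetilde{\mathrm{ev}}\,(\lambda^-\otimes1)(1\otimes\mathrm{coev}_M),$$
where $\widetilde{\mathrm{ev}}:M\otimes M^*\to A$ is left linear for $\lambda^+$. Hence $m(1\otimes\rho(M))=\widetilde{\mathrm{ev}}\,(\tau_M\otimes1)(1\otimes1\otimes\mathrm{coev}_M)$, which kills $\operatorname{Ann}M$. So the lines $H_i$ are spanned by their basis.

**Theorem A is sharp.** For every finite group scheme $G$, the algebra $\mathcal O(G)\in\operatorname{Rep}G$ is simple as a module and carries a faithful action of $G$ by translations. Its endomorphism space has dimension $\dim\mathcal O(G)$. So its automorphism group scheme is $G$, and the upper bound is attained.

**Theorem B sees more than tensor subcategories.** Let $\mathcal D$ be a finite tensor category, equivalent to the modules over a finite-dimensional algebra $\Lambda$. Let $A$ be the canonical algebra in its Drinfeld center $\mathcal C$. Then $\mathcal C_A\simeq\mathcal D$ and $\mathcal C_A^0\simeq\mathrm{Vec}$ (see [SY3]). The subalgebras of $A$ detect only the tensor subcategories of $\mathcal D$. By Theorem B, the ideals of $A\otimes A$ recover the entire lattice of two-sided ideals of $\Lambda$.

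**Finite length of $A$ is needed.** Take complex vector spaces graded by $\mathbb Z\oplus\mathbb Q/\mathbb Z$, with braiding $e^{2\pi i nx'}$ between degrees $(n,x)$ and $(n',x')$. This braiding is nondegenerate. The ind-algebra $\mathbb C[t^{\pm1}]$, with $t$ of degree $(1,0)$, is simple and commutative. All double braidings act on homogeneous components by roots of unity, so the automorphism $t\mapsto2t$ has no nonzero twisted module. Thus Theorem C(1) fails for ind-algebras.
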